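\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Set}[1]{\left\{ #1 \right\}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\norm}{\trianglelefteq}
\renewcommand{\theta}{\vartheta}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The holomorph of a perfect group]%
      {Left and right translations in\\
       the holomorph of a perfect group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
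  We give a short proof of the classification, due to Caranti and
  Dalla Volta, of the regular normal subgroups of the holomorph of a
  finite perfect group, and of their determination of the multiple
  holomorph in the centerless case.

  Evaluating two commutators at the identity shows that each of these
  subgroups is generated by the left and right translations it
  contains.
\end{abstract}

\maketitle

\section{Introduction}

Which regular permutation groups share their normalizer with a given
one? Let $G$ be a group, let $S(G)$ be the symmetric group on its
underlying set, and let $\lambda(G)$ and $\rho(G)$ be the groups of
left and right translations. The normalizer
$\Hol(G) = N_{S(G)}(\rho(G))$ is the \emph{holomorph} of $G$. Two
families of subgroups of $S(G)$ arise from the question.

\begin{definition}
  Put
  \begin{align*}
    \Jc(G) &= \Set{ N \norm \Hol(G) : \text{$N$ is regular} },\\
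    \Hc(G) &= \Set{ N \in \Jc(G) :
      \text{$N \cong G$ and $N_{S(G)}(N) = \Hol(G)$} }.
  \end{align*}
\end{definition}

The study of $\Hc(G)$ goes back to G.A.~Miller~\cite{Miller}, who
related it to the \emph{multiple holomorph} and its quotient,
\begin{equation*}
  \NHol(G) = N_{S(G)}(\Hol(G)),
  \qquad
  T(G) = \NHol(G) / \Hol(G).
\end{equation*}
Finitely generated abelian groups were treated by
W.H.~Mills~\cite{Mills}, and dihedral and generalized quaternion
groups by T.~Kohl~\cite{Kohl}.

A.~Caranti and F.~Dalla Volta proved the following for a finite
\emph{perfect} group $G$ \cite[Theorems 7.5, 7.7 and 7.8]{CDV}. Each
$N \in \Jc(G)$ comes from a decomposition of $G$ as a central product
of two characteristic subgroups, and acts by left translations on one
of them and by right translations on the other. There are $2^{n}$ such
$N$, where $n$ is the number of indecomposable direct factors of
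$\Inn(G)$ as a group with operator group $\Aut(G)$. If $Z(G) = 1$, then
$\Hc(G) = \Jc(G)$, and $T(G)$ is elementary abelian of order $2^{n}$.

The purpose of this note is to give a simpler proof of all these
statements, which appear below as Theorems~\ref{thm:structure},
\ref{thm:count} and~\ref{thm:centerless}. Given $N \in \Jc(G)$, we
write
\begin{equation*}
  N \cap \lambda(G) = \lambda(H),
  \qquad
  N \cap \rho(G) = \rho(K).
\end{equation*}
The commutator of two normal subgroups lies in their intersection, and
this shows at once that $G / H K$ is abelian, whatever the group $G$.
So if $G$ is perfect, the subgroup $\lambda(H) \rho(K)$ of the regular
group $N$ is transitive, and must be all of $N$.

In~\cite{CDV} the subgroup $N$ is encoded by a map
$\gamma : G \to \Aut(G)$ satisfying two functional equations. One shows
that $\gamma$ takes inner values, decomposes $\Inn(G)$ by a calculation
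with products of commutators and a comparison of orders, lifts the
decomposition to $G$, and then identifies $\gamma$ on the factors. We
need none of these steps, and $\gamma$ will appear only when we read it
off from the answer. Nor do we need the Krull-Remak-Schmidt theorem,
or Miller's theorem. Our description of $\Jc(G)$ is valid for infinite
perfect groups too.

The closest precedent for our argument is the work of C.~Tsang. For
$G$ centerless and $N \in \Hc(G)$, she considers the same subgroups $H$
and $K$, proves that $H \cap K = 1$ and $G' \le H K$, and deduces that
$T(G)$ has exponent at most $2$ when $G$ is also perfect
\cite[Theorems 3.1, 4.1 and 4.3]{Tsang}. Her proof analyses two
homomorphisms $G \to \Aut(G)$ and a bijection linking them, and makes
repeated use of $Z(G) = 1$. Proposition~\ref{prop:key} obtains the
inclusion $G' \le H K$ directly, with no hypothesis on the center or on
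the isomorphism type of $N$.

Another route to the central product goes through two-sided skew
braces. M.~Damele~\cite{Damele} has shown that the finite perfect ones
are central products of a trivial and an almost trivial skew brace,
using results of S.~Trappeniers~\cite{Trap} and the nilpotence of finite
radical rings. The counterpart of $G' \le H K$ in these two papers is
the remark that a skew brace which is both trivial and almost trivial
is abelian. Finally, R.D.~Blyth and F.~Fumagalli~\cite[Section 2]{BF}
have written the elements of $\Jc(G)$ in the form $\lambda(H) \rho(K)$
when $G$ is a central product of quasisimple groups. They rely on the
count of~\cite{CDV} to know that their list is complete.

Section~\ref{sec:holomorph} fixes notation and recalls the basic
properties of the holomorph. Section~\ref{sec:translations} contains
the commutator argument, for an arbitrary group. In
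Section~\ref{sec:perfect} we apply it to perfect groups. No result of
the papers cited is used in the proofs. When $Z(G) \ne 1$, the set
$\Hc(G)$ can be smaller than $\Jc(G)$; we do not revisit the examples
of~\cite{CDV} that show this, or the questions on $T(G)$ raised there
for that case.

\section{The holomorph}
\label{sec:holomorph}

\begin{notation}
  Permutations act on the right, so that $x^{\sigma \tau}$ means
  $(x^{\sigma})^{\tau}$. For $g, x \in G$ we set
  \begin{equation*}
    x^{\lambda(g)} = g x,
    \qquad
    x^{\rho(g)} = x g,
    \qquad
    x^{\iota(g)} = g^{-1} x g.
  \end{equation*}
  Commutators are defined by $a b = b a [a, b]$, and $Z$ stands for
  $Z(G)$.
\end{notation}

The groups $\lambda(G)$ and $\rho(G)$ commute elementwise, so both lie
in $\Hol(G)$. Also,
\begin{equation}\label{eq:center}
  \lambda(g) = \rho(g)
  \quad\text{if and only if}\quad
  g \in Z.
\end{equation}
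The next lemma is classical.

\begin{lemma}\label{lemma:char}
  We have $\Hol(G) = \Aut(G) \rho(G)$. For $A \le G$, each of the
  conditions $\lambda(A) \norm \Hol(G)$ and $\rho(A) \norm \Hol(G)$
  holds exactly when $A$ is characteristic in $G$.
\end{lemma}

\begin{proof}
  An automorphism $\alpha$ conjugates $\lambda(g)$ to
  $\lambda(g^{\alpha})$ and $\rho(g)$ to $\rho(g^{\alpha})$. In
  particular $\Aut(G) \le \Hol(G)$. If $\sigma \in \Hol(G)$ fixes $1$,
  then $\sigma^{-1} \rho(g) \sigma$ is the right translation taking $1$
  to $g^{\sigma}$, so that $(x g)^{\sigma} = x^{\sigma} g^{\sigma}$ and
  $\sigma \in \Aut(G)$. As $\rho(G)$ is transitive, the first claim
  follows. So does the second, because $\rho(G)$ centralizes
  $\lambda(A)$, and normalizes $\rho(A)$ when $A \norm G$.
\end{proof}

\section{Translations in a regular normal subgroup}
\label{sec:translations}

Here $G$ is any group. For $N \in \Jc(G)$, let
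\begin{equation*}
  H_{N} = \Set{ g \in G : \lambda(g) \in N },
  \qquad
  K_{N} = \Set{ g \in G : \rho(g) \in N }.
\end{equation*}
Since $\lambda(H_{N}) = N \cap \lambda(G)$ and
$\rho(K_{N}) = N \cap \rho(G)$ are normal in $\Hol(G)$, these are
characteristic subgroups of $G$, by Lemma~\ref{lemma:char}.

\begin{proposition}\label{prop:key}
  If $N \in \Jc(G)$, then $H_{N} \cap K_{N} \le Z$ and
  $G' \le H_{N} K_{N}$.
\end{proposition}

\begin{proof}
  For $g \in H_{N} \cap K_{N}$, the elements $\lambda(g)$ and $\rho(g)$
  of the regular group $N$ agree at $1$. They are therefore equal, and
  $g \in Z$.

  Let $x, y \in G$, and choose $\sigma \in N$ with $1^{\sigma} = y$. As
  $N$, $\lambda(G)$ and $\rho(G)$ are normal in $\Hol(G)$, we have
  $[\sigma, \lambda(x)] \in N \cap \lambda(G)$ and
  $[\sigma, \rho(x)] \in N \cap \rho(G)$. That is,
  \begin{equation*}
    \sigma \lambda(x) = \lambda(x) \sigma \lambda(h),
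    \qquad
    \sigma \rho(x) = \rho(x) \sigma \rho(k)
  \end{equation*}
  for some $h \in H_{N}$ and $k \in K_{N}$. Evaluating at $1$ gives
  \begin{equation*}
    x y = h \, x^{\sigma},
    \qquad
    y x = x^{\sigma} k.
  \end{equation*}
  Hence $x y \equiv y x$ modulo the normal subgroup $H_{N} K_{N}$.
\end{proof}

\section{The case of a perfect group}
\label{sec:perfect}

From now on $G = G'$. The elements of $\Jc(G)$ will be parametrized by
the following objects.

\begin{definition}
  A \emph{splitting} of $G$ is an ordered pair $(H, K)$ of
  characteristic subgroups with $H K = G$ and $H \cap K = Z$.
\end{definition}

Thus a splitting amounts to an ordered decomposition
$G / Z = H / Z \times K / Z$ with $\Aut(G)$-invariant factors. If
$(H, K)$ and $(H_{1}, K_{1})$ are splittings, then
\begin{equation}\label{eq:rigid}
  H \le H_{1} \text{ and } K \le K_{1}
  \quad\text{imply}\quad
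  (H, K) = (H_{1}, K_{1}),
\end{equation}
because $H_{1} = H (H_{1} \cap K) \le H Z = H$, and likewise for
$K_{1}$.

We will need one standard fact, a variant of \cite[Lemma 7.3]{CDV}.

\begin{lemma}\label{lemma:commute}
  Let $H, K$ be normal subgroups of the perfect group $G$, with
  $H K = G$ and $H \cap K \le Z$. Then $G = H' K$ and $[H, K] = 1$.
\end{lemma}

\begin{proof}
  The group $G / H' K$ is an image of $H / H'$, so it is abelian, and
  hence trivial. Thus $G = H' K$ and $H = H' (H \cap K)$. For
  $k \in K$, the map $h \mapsto [h, k]$ sends $H$ into
  $H \cap K \le Z$, and so it is a homomorphism $H \to Z$. Its kernel
  contains $H'$ and $H \cap K$, and is therefore $H$.
\end{proof}

\subsection{The regular normal subgroups}

For $N \in \Jc(G)$ we adopt the notation of~\cite{CDV}: $\nu(g)$ is the
element of $N$ taking $1$ to $g$, and
\begin{equation*}
  x \circ g = x^{\nu(g)},
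  \qquad
  \gamma(g) = \nu(g) \rho(g)^{-1}.
\end{equation*}
Comparing images of $1$ gives $\nu(x \circ g) = \nu(x) \nu(g)$, so
$(G, \circ)$ is a group isomorphic to $N$.

\begin{theorem}\label{thm:structure}
  Let $G$ be a perfect group, finite or not. The map
  \begin{equation*}
    (H, K) \mapsto N = \lambda(H) \rho(K)
  \end{equation*}
  is a bijection from the set of splittings of $G$ onto $\Jc(G)$. For
  corresponding $(H, K)$ and $N$, the following hold.
  \begin{enumerate}
  \item\label{item:central} $G$ is a central product of the
    characteristic subgroups $H'$ and $K$.
  \item\label{item:circ} For $x, a \in H$ and $y, b \in K$,
    \begin{equation*}
      (x y)^{\nu(a b)} = (x y) \circ (a b) = (a x)(y b).
    \end{equation*}
    Thus $(G, \circ)$ is a central product of $H'$, with its
    multiplication reversed, and $K$.
  \item\label{item:gamma} For $a \in H$ and $b \in K$ we have
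    $\gamma(a b) = \iota(a^{-1})$. Moreover $K = \ker(\gamma)$ and
    $H = \iota^{-1}(\gamma(G))$.
  \end{enumerate}
\end{theorem}

The subgroup called $H$ in \cite[Theorem 7.5]{CDV} is our $H'$.

\begin{proof}
  Let $N \in \Jc(G)$, and put $H = H_{N}$, $K = K_{N}$. By
  Proposition~\ref{prop:key} we have $H K = G$ and $H \cap K \le Z$.
  Since $\lambda(h) \rho(k)$ takes $1$ to $h k$, the subgroup
  $\lambda(H) \rho(K)$ of the regular group $N$ is transitive. Therefore
  \begin{equation*}
    N = \lambda(H) \rho(K).
  \end{equation*}
  To see that $(H, K)$ is a splitting, let $z \in Z$, and write
  $z = h k$ with $h \in H$, $k \in K$. By Lemma~\ref{lemma:commute},
  $h = z k^{-1}$ centralizes both $K$ and $H$, so $h \in Z$.
  Now~\eqref{eq:center} gives
  $\lambda(z) = \rho(z) = \lambda(h) \rho(k) \in N$, that is,
  $z \in H \cap K$.

  Conversely, let $(H, K)$ be a splitting. Then
  $N = \lambda(H) \rho(K)$ is normal in $\Hol(G)$ by
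  Lemma~\ref{lemma:char}, and transitive because $H K = G$. If
  $\lambda(h) \rho(k) \in N$ fixes $1$, then
  $h = k^{-1} \in H \cap K = Z$, so $\lambda(h) \rho(k) = 1$. Hence
  $N \in \Jc(G)$. As $H \le H_{N}$ and $K \le K_{N}$, we get
  $(H, K) = (H_{N}, K_{N})$ from~\eqref{eq:rigid}. So $N$ determines
  $(H, K)$, and the map is a bijection.

  Part~\eqref{item:central} is Lemma~\ref{lemma:commute}. For $a \in H$
  and $b \in K$, the element $\nu(a b) = \lambda(a) \rho(b)$ is the map
  $g \mapsto a g b$, which is the formula in~\eqref{item:circ}. Its
  special cases $x \circ a = a x$, $y \circ b = y b$ and
  $a \circ b = a b = b \circ a$, together with $G = H' K$, give the rest
  of~\eqref{item:circ}. Finally, $\gamma(a b)$ takes $g$ to
  $a g b (a b)^{-1} = a g a^{-1}$. It is trivial precisely when
  $a \in Z$, that is, when $a b \in K$. Also $\gamma(G) = \iota(H)$,
  whose preimage under $\iota$ is $H Z = H$.
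\end{proof}

\subsection{The number of splittings}

Assume now that $G$ is finite, and use bars for images in $G / Z$. We
identify $\overline{G}$ with $\Inn(G)$ through $\iota$, which respects
the action of $\Aut(G)$. By finiteness we can write
\begin{equation}\label{eq:factors}
  \overline{G} = A_{1} \times \dots \times A_{n},
\end{equation}
where each $A_{i}$ is non-trivial, $\Aut(G)$-invariant, and not a direct
product of two non-trivial $\Aut(G)$-invariant subgroups. This is what
is meant by a Krull-Remak-Schmidt decomposition of $\Inn(G)$ as an
$\Aut(G)$-group. We fix any one of them.

For $I \subseteq \Set{1, \dots, n}$, with complement $I^{c}$, let
$G_{I}$ be the preimage in $G$ of $\prod_{i \in I} A_{i}$. The pairs
$(G_{I}, G_{I^{c}})$ are $2^{n}$ distinct splittings.

A familiar argument on direct factors of perfect groups shows that
there are no others. Let $(H, K)$ be a splitting. Each $A_{i}$ is
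perfect, being an image of $G$, so
\begin{equation*}
  A_{i}
  = [A_{i}, \overline{G}]
  = [A_{i}, \overline{H}] \, [A_{i}, \overline{K}]
  \le (A_{i} \cap \overline{H}) \times (A_{i} \cap \overline{K})
  \le A_{i}.
\end{equation*}
Both intersections are $\Aut(G)$-invariant, so one of them is trivial,
and $A_{i}$ lies in $\overline{H}$ or in $\overline{K}$. Taking
$I = \Set{ i : A_{i} \le \overline{H} }$, we have $G_{I} \le H$ and
$G_{I^{c}} \le K$, and both are equalities by~\eqref{eq:rigid}. In view
of Theorem~\ref{thm:structure}, this proves

\begin{theorem}\label{thm:count}
  Let $G$ be a finite perfect group, and let~\eqref{eq:factors} be a
  Krull-Remak-Schmidt decomposition of $\Inn(G)$ as an $\Aut(G)$-group.
  Then $\Hol(G)$ has exactly $2^{n}$ regular normal subgroups, namely
  \begin{equation*}
    N_{I} = \lambda(G_{I}) \rho(G_{I^{c}}),
    \qquad
    I \subseteq \Set{1, \dots, n}.
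  \end{equation*}
\end{theorem}

\subsection{Trivial center}

Assume in addition that $Z = 1$, so that
$G = A_{1} \times \dots \times A_{n}$. As in~\cite{CDV}, consider the
permutation $\theta_{I}$ of $G$ that inverts the coordinates indexed by
$I$ and keeps the others. The product $\theta_{I} \theta_{J}$ belongs
to the symmetric difference of $I$ and $J$, so the $\theta_{I}$ form an
elementary abelian $2$-group $E$.

For $x, a \in G_{I}$ and $y, b \in G_{I^{c}}$ we have
\begin{equation*}
  (x y)^{\theta_{I} \rho(a b) \theta_{I}}
  = (x^{-1} a \cdot y b)^{\theta_{I}}
  = a^{-1} x y b
  = (x y)^{\lambda(a^{-1}) \rho(b)}.
\end{equation*}
Thus $\rho(G)^{\theta_{I}} = N_{I}$. In particular $N_{I} \cong G$, and
the $2^{n}$ permutations $\theta_{I}$ are distinct. Passing to
normalizers,
\begin{equation*}
  \Hol(G)^{\theta_{I}} = N_{S(G)}(N_{I}) \ge \Hol(G),
\end{equation*}
and a second conjugation by $\theta_{I}$ gives the reverse inclusion.
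Hence $N_{I} \in \Hc(G)$ and $\theta_{I} \in \NHol(G)$.

Finally, let $\sigma \in \NHol(G)$. Then $\rho(G)^{\sigma}$ is regular
and normal in $\Hol(G)$, so by Theorem~\ref{thm:count} it equals
$N_{I} = \rho(G)^{\theta_{I}}$ for exactly one $I$. Equivalently,
$\sigma \in \Hol(G) \theta_{I}$ for exactly one $I$. So $E$ is a
complement to $\Hol(G)$ in $\NHol(G)$, and this proves

\begin{theorem}\label{thm:centerless}
  Let $G$ be a finite, centerless, perfect group, with $n$ factors in a
  Krull-Remak-Schmidt decomposition as an $\Aut(G)$-group.
  \begin{enumerate}
  \item Every regular normal subgroup of $\Hol(G)$ is isomorphic to $G$
    and has normalizer $\Hol(G)$. Thus $\Hc(G) = \Jc(G)$, and this set
    has $2^{n}$ elements.
  \item $\NHol(G) = \Hol(G) \rtimes E$, so that $T(G) \cong E$ is
    elementary abelian of order $2^{n}$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Finiteness served only to produce~\eqref{eq:factors}.
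  Theorems~\ref{thm:count} and~\ref{thm:centerless} therefore hold for
  every perfect group $G$ for which $\Inn(G)$ has such a decomposition
  with finitely many factors.
\end{remark}

\end{document}
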